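\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{definition}{{\bf Definition}}[section]
\newtheorem{theorem}[definition]{{\bf Theorem}}
\newtheorem{corollary}[definition]{{\bf Corollary}}
\newtheorem{proposition}[definition]{{\bf Proposition}}
\newtheorem{lemma}[definition]{{\bf Lemma}}
\newtheorem{claim}[definition]{{\bf Claim}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\newcommand{\E}{\mathbf E}
\newcommand{\K}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\F}{\mathcal F}

\begin{document}

\title[Commuting families without normal structure]{A FIXED POINT THEOREM FOR COMMUTING FAMILIES WITHOUT NORMAL STRUCTURE. APPLICATIONS TO SOLID SUBSETS OF $L^\infty$, ORDERED SETS AND RETRACTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
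\maketitle

\begin{abstract}
We replace normal structure by a weaker condition, dismantlable structure, and we prove that on an involutive binary relational system with a compact and dismantlable structure every commuting family of endomorphisms has a common fixed point. The proof rests on an extension of Tarski's theorem on commuting families from complete lattices to all chain-complete dismantlable posets. It follows that every commuting family of non-expansive maps on a weak$^*$ compact solid subset of $L^\infty$, convex or not, has a common fixed point, and that the common fixed points form a non-expansive retract. Our results contain the theorems of Baillon, of Khamsi and Pouzet, and of Haydon, Odell and Sternfeld. We also describe the posets with a compact and normal structure, and we answer two questions of Khamsi and Pouzet on retracts, positively for posets and negatively for metric spaces. Finally, we show that compact metric spaces with a normal structure are absolute retracts.
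\end{abstract}

AMS subject classification (2020). Primary: 47H10, 06A06. Secondary: 47H09, 54C55, 54E35.

Key words: common fixed point, non-expansive map, normal structure, dismantlable poset, relational system, solid set, one-local retract, hole-preserving map.

\section{Introduction}

Two lines of research start from Tarski's theorem (\cite{tarski}, 1955): \emph{commuting order-preserving maps on a complete lattice have a common fixed point}.

The first line is metric. Sine and Soardi (\cite{sine,soardi}, 1979) for one map, then Baillon (\cite{baillon}, 1988) for commuting families, obtained the analogous result for bounded hyperconvex spaces. Khamsi (\cite{khamsi}, 1996) extended it to metric spaces with a compact and normal structure in the sense of Penot \cite{penot}, thereby including the theorems of Kirk \cite{kirk} and Lim \cite{lim}. Khamsi and Pouzet \cite{KP} reached binary relational systems, so that Tarski's theorem became a special case. All these results, as well as the later ones of Esp\'{\i}nola, Jap\'on and Souza \cite{EJS}, require that an intersection of balls fit into a single smaller ball.

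The second line is homotopical. Rival (\cite{rival}, 1976) in the finite case, and Baclawski and Bj\"orner (\cite{BB}, 1979) in general, showed that an order-preserving map on a chain-complete poset has a fixed point if the poset is \emph{dismantlable}, that is, if a finite sequence of comparable maps joins the identity to a constant. For commuting families on infinite posets, the results known to us concern posets with a least or a greatest element (see \cite{markowsky}) and posets with a compact and normal structure, such as retracts of products of fences of bounded length \cite{KP}.

In this paper we complete the second line and use it to free the first one from normal structure. We prove that \emph{on a chain-complete dismantlable poset, every commuting family of order-preserving maps has a common fixed point} (Theorem \ref{thm:poset}). No larger class of chain-complete posets closed under exponentiation has this property (Corollary \ref{cor:converse}). Next, we attach to each intersection of balls a poset of ``rectangles'', and we say that the structure is dismantlable when these posets are. Our main result is that \emph{if an involutive binary relational system has a compact and dismantlable structure, then every commuting family of endomorphisms has a common fixed point} (Theorem \ref{thm:main}). The method of \cite{khamsi,KP} depends on the passage of normal structure to one-local retracts. It is not available here, since a one-local retract of one of our spaces may fail the fixed point property (Subsection \ref{sub:holes}).

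The new hypothesis holds in familiar spaces which have no normal structure. We get that \emph{every commuting family of non-expansive maps on a weak$^*$ compact solid subset of $L^\infty$ has a common fixed point, and the common fixed points form a non-expansive retract} (Theorem \ref{thm:solid}). To our knowledge this is new even for one map. The closest results are that of Sine and Soardi, for balls, and that of Haydon, Odell and Sternfeld \cite{HOS}, for one map on a weakly compact coordinatewise star-shaped subset of $c_0$. Both are special cases. As a consequence, Baillon's theorem extends from hyperconvex spaces to bounded absolute retracts for hole-preserving maps which have a compact structure (Corollary \ref{cor:holes}).

Khamsi and Pouzet leave open the description of the posets with a compact and normal structure. They also ask when, in a space with such a structure, one-local retracts and fixed point sets are retracts \cite[Subsections 5.4 and 5.6]{KP}. We give the description and show that for posets these sets are always retracts (Theorem \ref{thm:normalposet}). For metric spaces both questions have a negative answer, already on a disc (Theorem \ref{thm:disc}). A continuous retraction does exist in the compact case, because \emph{every compact metric space with a normal structure is an absolute retract} (Theorem \ref{thm:AR}). We do not obtain a full description of the metric spaces with a compact and normal structure.

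Four sections follow. Section 2 gives the definitions and treats one map on a poset. In Section 3 we state the key property, Theorem \ref{thm:limit}, and derive from it the two common fixed point theorems. This property is proved in Section 4. Section 5 contains the applications.

\section{Basic definitions, elementary properties and the case of one map}

\subsection{Dismantlable posets}
Maps between posets are order-preserving and are compared pointwise. A poset is \emph{chain-complete} if each nonempty chain has a supremum and an infimum; the empty poset is allowed. Subsets carry the induced order, so that suprema in a subset need not be those of the ambient poset. The dual of $P$ is $P^{op}$.

\begin{definition}
A poset $P$ is \emph{$n$-dismantlable} if it is nonempty and there are self-maps
$$\id_P=g_0\leq g_1\geq g_2\leq g_3\geq\cdots$$
such that $g_n$ is constant. It is \emph{dismantlable} if it is $n$-dismantlable for some integer $n\geq 0$.
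\end{definition}

Since terms may be repeated, any finite sequence of comparable maps from the identity to a constant can be put in this form. For the same reason, $P$ is $n$-dismantlable as soon as $P$ or $P^{op}$ is $(n-1)$-dismantlable. The $0$-dismantlable posets are the singletons.

\begin{lemma}\label{lem:transfer}
Let $\varphi:P\to Q$ and $\psi:Q\to P$ satisfy $\psi\varphi\geq\id_P$. If $Q$ is $n$-dismantlable, with $n\geq1$, then so is $P$.
\end{lemma}
\begin{proof}
We have $\id_P\leq\psi g_1\varphi\geq\psi g_2\varphi\leq\cdots$.
\end{proof}

We recall the argument of Abian and Brown \cite{AB}. Suppose that the nonempty chains of $P$ have suprema and that $x\leq f(x)$. The transfinite iterates of $x$ under $f$ increase and stop at the least fixed point above $x$. We denote this point by $f^{\uparrow}(x)$; it depends monotonically on $x$. Dually, $f^{\downarrow}(x)$ is the greatest fixed point below $x$ when $f(x)\leq x$.

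If $P$ is chain-complete, so is the set $\Fix(f)$ of fixed points. Indeed, the supremum $s$ in $P$ of a chain of fixed points satisfies $s\leq f(s)$, and $f^{\uparrow}(s)$ is its supremum in $\Fix(f)$. Infima are treated dually.

\begin{lemma}\label{lem:peel}
Let $P$ be chain-complete and $n$-dismantlable, with $n\geq1$. There are a chain-complete subset $Q$ and a map $u:P\to Q$ such that $u\geq\id_P$ and $Q^{op}$ is $(n-1)$-dismantlable.
\end{lemma}
\begin{proof}
Take $Q:=\Fix(g_1)$ and $u:=g_1^{\uparrow}$. On $Q$ we have $\id_Q=ug_1\geq ug_2\leq\cdots$, and $ug_n$ is constant.
\end{proof}

\begin{proposition}\label{prop:fix}
If $P$ is chain-complete and $n$-dismantlable, then so is $\Fix(f)$ for every self-map $f$.
\end{proposition}
\begin{proof}
Induction on $n$, the case $n=0$ being trivial. Let $Q$ and $u$ be given by Lemma \ref{lem:peel}, and let $f':=uf_{\restriction Q}$. By the induction hypothesis, $\Fix(f')^{op}$ is $(n-1)$-dismantlable. Hence $\Fix(f')$ is $n$-dismantlable.

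If $a\in\Fix(f)$ then $u(a)=uf(a)\leq f'(u(a))$; set $\varphi(a):=(f')^{\uparrow}(u(a))$. If $b\in\Fix(f')$ then $f(b)\leq uf(b)=b$; set $\psi(b):=f^{\downarrow}(b)$. Since $a$ is a fixed point of $f$ below $\varphi(a)$, we have $a\leq\psi\varphi(a)$. Lemma \ref{lem:transfer} applies.
\end{proof}

\subsection{Compact and dismantlable structure}
We follow the terminology of \cite{KP}. A \emph{binary relational system} is a pair $\E=(E,\mathcal E)$, where $E$ is a nonempty set and $\mathcal E$ is a set of binary relations on $E$. It is \emph{involutive} if $r\in\mathcal E$ implies $r^{-1}\in\mathcal E$, and \emph{reflexive} if all its relations are. An \emph{endomorphism} is a self-map preserving each $r\in\mathcal E$. A metric space is such a system, with the relations $\{(x,y):d(x,y)\leq t\}$ for $t\geq0$; its endomorphisms are the non-expansive maps. A poset is one too, with $\mathcal E=\{\leq,\geq\}$.

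The \emph{balls} are the sets $B(x,r):=\{y:(x,y)\in r\}$ with $r\in\mathcal E$. An intersection of balls is called \emph{admissible}; this includes $E$. The least admissible set containing $X$ is $\Cov(X)$. The system has a \emph{compact structure} if a family of balls has a common point whenever each of its finite subfamilies has one. The same then holds for families of admissible sets. The system has a \emph{normal structure} if for every admissible set $A$ with $|A|\geq2$ there are $z\in A$ and $r\in\mathcal E$ such that $A\subseteq B(z,r)$ and $A\times A\not\subseteq r$.

A subset $F$ is a \emph{one-local retract} if it is a retract of $F\cup\{x\}$ for each $x\in E$. We use two facts from \cite[Lemmas 3.1 and 3.3]{KP}, valid for reflexive and involutive systems. First, $F$ is a one-local retract if and only if it meets every nonempty intersection of balls centered in $F$. Second, compact structure and normal structure each pass to one-local retracts.

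An \emph{$r$-rectangle} of a set $A$ is a pair $(C,D)$ of nonempty subsets of $A$ with $C\times D\subseteq r$. These pairs form a poset $R(A,r)$ under componentwise inclusion.

\begin{lemma}\label{lem:cov}
If $\E$ is involutive, $r\in\mathcal E$ and $C\times D\subseteq r$, then $\Cov(C)\times\Cov(D)\subseteq r$.
\end{lemma}
\begin{proof}
Each ball $B(c,r)$ with $c\in C$ contains $\Cov(D)$. So each ball $B(y,r^{-1})$ with $y\in\Cov(D)$ contains $C$, hence $\Cov(C)$.
\end{proof}

\begin{definition}
The system $\E$ has a \emph{dismantlable structure} if for every admissible set $A$ with $|A|\geq2$ there is $r\in\mathcal E$ such that $A\times A\not\subseteq r$ and $R(A,r)$ is dismantlable.
\end{definition}

\begin{proposition}\label{prop:criteria}
Let $A$ be nonempty. The poset $R(A,r)$ is dismantlable in each of the following cases:
\begin{enumerate}[(i)]
\item $A\subseteq B(z,r)$ for some $z\in A$;
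\item there are $\ell\in A$ and $\pi:A\to A$ such that $\{\ell\}\cup(A\cap B(w,r))\subseteq B(\pi(w),r)$ for all $w\in A$;
\item $r$ is reflexive and there are self-maps $\id_A=g_0,g_1,\dots,g_n$ of the set $A$, with $g_n$ constant, such that $(g_i(x),g_j(y))\in r$ whenever $x,y\in A$, $(x,y)\in r$ and $|i-j|\leq1$.
\end{enumerate}
In particular, a normal structure is dismantlable.
\end{proposition}
\begin{proof}
In case (ii), $(\{\pi(\ell)\},\{\ell\})$ is a rectangle, and
\begin{align*}
(C,D)&\leq(C\cup\pi(C),D)\geq(\pi(C),D)\leq(\pi(C),D\cup\{\ell\})\\
&\geq(\pi(C),\{\ell\})\leq(A\cap B(\ell,r^{-1}),\{\ell\})
\end{align*}
is a sequence of rectangles depending monotonically on $(C,D)$. Case (i) follows by taking $\pi$ constant, equal to $z$. In case (iii), the rectangles $(g_i(C),g_i(D))$ and $(g_{i+1}(C),g_{i+1}(D))$ both lie below their componentwise union, which is a rectangle.
\end{proof}

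\section{Decreasing families and common fixed points}

Let $I$ be a nonempty linearly ordered set. An \emph{inverse system} over $I$ consists of posets $P_i$ and maps $p_{ij}:P_j\to P_i$, for $i\leq j$, with $p_{ii}=\id$ and $p_{ij}p_{jk}=p_{ik}$. Its \emph{limit} is the set of $x\in\prod_iP_i$ such that $x_i=p_{ij}(x_j)$ for all $i\leq j$, with the product order. We call $x$ \emph{rising} if $x_i\leq p_{ij}(x_j)$ for all $i\leq j$, and \emph{falling} if the reverse inequalities hold.

\begin{theorem}\label{thm:limit}
Let $L$ be the limit of an inverse system of chain-complete posets $P_i$ over a linearly ordered set.
\begin{enumerate}[(i)]
\item Above each rising family $x$ there is a least element $x^{\uparrow}$ of $L$. Below each falling family $x$ there is a greatest element $x^{\downarrow}$ of $L$. The poset $L$ is chain-complete.
\item If all the $P_i$ are $n$-dismantlable, for the same $n$, then $L$ is $n$-dismantlable.
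\end{enumerate}
\end{theorem}

The proof is postponed to the next section. We apply the theorem to decreasing families of subsets of a poset, the maps $p_{ij}$ being inclusions. In that case $L$ is the intersection, and the rising families are the increasing ones.

\begin{theorem}\label{thm:poset}
Let $P$ be a chain-complete $n$-dismantlable poset and let $\F$ be a commuting family of order-preserving self-maps. Then the set $\Fix(\F)$ of common fixed points is chain-complete and $n$-dismantlable. In particular, it is nonempty.
\end{theorem}
\begin{proof}
Enumerate $\F$ as $(f_\alpha)_{\alpha<\kappa}$. For $\alpha\leq\kappa$, let $F_\alpha$ be the set of points fixed by all $f_\beta$ with $\beta<\alpha$. Since the maps commute, $f_\alpha$ preserves $F_\alpha$. Each $F_\alpha$ is chain-complete and $n$-dismantlable, by Proposition \ref{prop:fix} at successor steps and Theorem \ref{thm:limit} at limit steps.
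\end{proof}

There is a converse, in the spirit of Davis's converse \cite{davis} to Tarski's theorem. We denote by $P^Q$ the poset of order-preserving maps from $Q$ to $P$.

\begin{corollary}\label{cor:converse}
For a nonempty chain-complete poset $P$, the following properties are equivalent:
\begin{enumerate}[(i)]
\item $P$ is dismantlable;
\item for every poset $Q$, every commuting family of self-maps of $P^Q$ has a common fixed point;
\item every self-map of $P^P$ has a fixed point.
\end{enumerate}
\end{corollary}
\begin{proof}
If $P$ is $n$-dismantlable, composition with the $g_i$ shows that the chain-complete poset $P^Q$ is too. Thus (i) implies (ii), which trivially implies (iii). A disconnected poset has a self-map without fixed point. So (iii) implies that $P^P$ is connected, which gives (i).
\end{proof}

The fixed point property of $P$ alone would not suffice in Theorem \ref{thm:poset}. By a theorem of Oliver \cite{oliver}, the group $(\mathbb Z/30\mathbb Z)^2$ acts simplicially without fixed point on a finite contractible complex. The poset of faces of this complex has the fixed point property \cite{BB}, but two generators of the group have no common fixed face.

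We come to our main result.

\begin{theorem}\label{thm:main}
Let $\E$ be an involutive binary relational system with a compact and dismantlable structure, and let $\F$ be a commuting family of endomorphisms. Then $\F$ has a common fixed point in every nonempty admissible set that it preserves, in particular in $E$. If $\E$ is also reflexive, then $\Fix(\F)$ is a one-local retract of $\E$ and has a compact and dismantlable structure.
\end{theorem}

\begin{proof}
Let $A_0$ be a nonempty admissible set preserved by $\F=(f_\alpha)_{\alpha<\kappa}$. For $\alpha\leq\kappa$, let $F_\alpha$ be the set of points of $A_0$ fixed by all $f_\beta$ with $\beta<\alpha$. As above, $f_\alpha$ preserves $F_\alpha$.

Let $\K_0$ be the set of nonempty admissible subsets of $A_0$, ordered by inclusion. We construct a decreasing family $(\K_\alpha)_{\alpha\leq\kappa}$ of subsets of $\K_0$. For $r\in\mathcal E$ and $A\in\K_\alpha$, we write
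\begin{align*}
\RR_\alpha(r)&:=\{(C,D)\in\K_\alpha\times\K_\alpha:C\times D\subseteq r\},\\
\RR_\alpha(A,r)&:=\{(C,D)\in\RR_\alpha(r):C\cup D\subseteq A\}.
\end{align*}
The following properties are proved along with the construction.
\begin{enumerate}[(a)]
\item $\K_\alpha$ is chain-complete and $1$-dismantlable, and each $\RR_\alpha(r)$ is chain-complete.
\item Each nonempty $X\subseteq F_\alpha$ is contained in a least member $h_\alpha(X)$ of $\K_\alpha$. If $(X,Y)$ is an $r$-rectangle of $F_\alpha$, then $h_\alpha(X)\times h_\alpha(Y)\subseteq r$.
\item For $A\in\K_\alpha$, the poset $\RR_\alpha(A,r)$ is chain-complete. If $R(A,r)$ is $n$-dismantlable, with $n\geq1$, then so is $\RR_\alpha(A,r)$.
\item Every member of $\K_\alpha$ meets $F_\alpha$.
\end{enumerate}

\smallskip\noindent\emph{Initial step.} In $\K_0$, the infimum of a chain is its intersection, which is nonempty by compactness. The supremum is $\Cov$ of its union. By Lemma \ref{lem:cov}, the same formulas work componentwise in $\RR_0(r)$ and $\RR_0(A,r)$. The poset $\K_0$ has a greatest element, so it is $1$-dismantlable. Property (b) holds with $h_0=\Cov$. The map $\Cov$, applied componentwise, retracts $R(A,r)$ onto $\RR_0(A,r)$, so Lemma \ref{lem:transfer} completes (c). Property (d) is trivial.

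\smallskip\noindent\emph{Successor step.} By (b) and (d), the formula
$$T_\alpha(C):=h_\alpha\bigl(f_\alpha(C\cap F_\alpha)\bigr)$$
defines an order-preserving self-map of $\K_\alpha$. Set $\K_{\alpha+1}:=\Fix(T_\alpha)$.

Since $f_\alpha$ preserves $r$, (b) shows that $T_\alpha\times T_\alpha$ maps $\RR_\alpha(r)$ into itself. Its fixed point set there is $\RR_{\alpha+1}(r)$. If $A\in\K_{\alpha+1}$, then $C\subseteq A$ implies $T_\alpha(C)\subseteq A$. So $T_\alpha\times T_\alpha$ also maps $\RR_\alpha(A,r)$ into itself, with fixed point set $\RR_{\alpha+1}(A,r)$. The results of Subsection 2.1 give (a) and (c).

Let $X\subseteq F_{\alpha+1}$ be nonempty. Since $f_\alpha$ fixes $X$ pointwise, $T_\alpha(h_\alpha(X))$ contains $X$, hence $h_\alpha(X)$. Therefore $h_{\alpha+1}(X):=T_\alpha^{\uparrow}(h_\alpha(X))$ is the least member of $\K_{\alpha+1}$ containing $X$. Now let $(X,Y)$ be an $r$-rectangle of $F_{\alpha+1}$. The element $(h_\alpha(X),h_\alpha(Y))$ of the chain-complete poset $\RR_\alpha(r)$ lies below its image, hence below some $(C,D)\in\RR_{\alpha+1}(r)$. Then $h_{\alpha+1}(X)\subseteq C$ and $h_{\alpha+1}(Y)\subseteq D$. This proves (b).

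\smallskip\noindent\emph{Limit step.} For a limit ordinal $\lambda$, set $\K_\lambda:=\bigcap_{\alpha<\lambda}\K_\alpha$. The posets $\RR_\lambda(r)$ and $\RR_\lambda(A,r)$ are the corresponding intersections, so Theorem \ref{thm:limit} gives (a) and (c).

If $X\subseteq F_\lambda$ is nonempty, the family $(h_\alpha(X))_{\alpha<\lambda}$ is increasing. The least member of $\K_\lambda$ above it, given by Theorem \ref{thm:limit}(i), is the required $h_\lambda(X)$. If $(X,Y)$ is an $r$-rectangle of $F_\lambda$, the same result applied to the posets $\RR_\alpha(r)$ gives a member of $\RR_\lambda(r)$ above $(X,Y)$. This proves (b).

\smallskip
It remains to prove (d) at each step $\alpha>0$, knowing (a) and (c) at this step. By Zorn's lemma, every member of $\K_\alpha$ contains a minimal one. So the next claim suffices.

\begin{claim}\label{claim:min}
A minimal member $A$ of $\K_\alpha$ consists of a single point of $F_\alpha$.
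\end{claim}
\noindent{\bf Proof of Claim \ref{claim:min}.}
Suppose that $|A|\geq2$. Choose $r\in\mathcal E$ such that $A\times A\not\subseteq r$ and $R(A,r)$ is dismantlable. By (c), $\RR_\alpha(A,r)$ is nonempty. By minimality, its only possible element is $(A,A)$, a contradiction. Thus $A=\{a\}$.

Let $\beta<\alpha$. Since $A\in\K_\beta$, property (d) at step $\beta$ gives $a\in F_\beta$. Since $A\in\K_{\beta+1}$, we have $f_\beta(a)\in T_\beta(A)=A$. Hence $a\in F_\alpha$.\hfill$\Box$

\smallskip
By (a) and (d) at step $\kappa$, the set $F_\kappa$ is nonempty. This is the first assertion.

Suppose that $\E$ is reflexive, and let $F:=\Fix(\F)$. A nonempty intersection of balls centered in $F$ is preserved by $\F$, so it meets $F$. Thus $F$ is a one-local retract and has a compact structure.

Let $X$ be an admissible set of the restriction of $\E$ to $F$, with $|X|\geq2$. Write $X=A_0\cap F$, where $A_0$ is an intersection of balls centered in $F$. Carry out the construction in $A_0$, so that $F_\kappa=X$, and set $A:=h_\kappa(X)$. Choose $r$ such that $A\times A\not\subseteq r$ and $R(A,r)$ is dismantlable. By (b), $X\times X\not\subseteq r$. By (c), $\RR_\kappa(A,r)$ is dismantlable. Applying $h_\kappa$ componentwise maps $R(X,r)$ into $\RR_\kappa(A,r)$, and intersecting with $X$ maps back, by (d). The composite lies above the identity. By Lemma \ref{lem:transfer}, $R(X,r)$ is dismantlable.
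\end{proof}

By Proposition \ref{prop:criteria}(i), Theorem \ref{thm:main} contains the main theorem of \cite{KP}.

\section{Proof of Theorem \ref{thm:limit}}

\subsection{Proof of (i)}
The rising families are closed under coordinatewise suprema of nonempty chains. If $x$ is rising, then $p_{ij}(x_j)$ increases with $j$, so we may set
$$\Theta(x)_i:=\bigvee_{j\geq i}p_{ij}(x_j).$$
For $i\leq j\leq k$ we have $p_{ij}(\Theta(x)_j)\geq p_{ij}p_{jk}(x_k)=p_{ik}(x_k)$. Taking the supremum over $k$ shows that $\Theta(x)$ is rising. The map $\Theta$ is order-preserving, it lies above the identity, and its fixed points are the elements of $L$. So $x^{\uparrow}:=\Theta^{\uparrow}(x)$ is as required.

The coordinatewise supremum $s$ of a nonempty chain of $L$ is rising, and $s^{\uparrow}$ is the supremum of this chain in $L$. The remaining assertions are dual.

\subsection{Proof of (ii)}
The subsets given by Lemma \ref{lem:peel} do not form an inverse system in an obvious way. The following lemma repairs this. Given posets $(Q_i)_{i\in I}$, call a family of maps $q_{ij}:Q_j\to Q_i$, for $i<j$, \emph{lax} if $q_{ik}\leq q_{ij}q_{jk}$ whenever $i<j<k$.

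\begin{lemma}\label{lem:strict}
If the $Q_i$ are chain-complete, every lax family lies pointwise below a family $q$ such that $q_{ik}=q_{ij}q_{jk}$ whenever $i<j<k$.
\end{lemma}
\begin{proof}
The pointwise supremum of a nonempty chain of lax families is lax. By Zorn's lemma, there is a maximal lax family $q$ above the given one. Fix $j\in I$. Set $q'_{ik}:=q_{ij}q_{jk}$ if $i<j<k$, and $q'_{ik}:=q_{ik}$ otherwise. Then $q'\geq q$. We check that $q'$ is lax. Let $i<m<k$.
\begin{itemize}
\item If $j\leq i$ or $j\geq k$, none of the three maps involved has changed.
\item If $j=m$, then $q'_{ik}=q'_{im}q'_{mk}$.
\item If $i<j<m$, then $q'_{im}q'_{mk}=q_{ij}q_{jm}q_{mk}\geq q_{ij}q_{jk}=q'_{ik}$.
\item If $m<j<k$, then $q'_{im}q'_{mk}=q_{im}q_{mj}q_{jk}\geq q_{ij}q_{jk}=q'_{ik}$.
\end{itemize}
By maximality, $q'=q$. Since $j$ was arbitrary, the lemma follows.
\end{proof}

We now argue by induction on $n$, for all inverse systems at once. The case $n=0$ is trivial. Let $n\geq1$, and choose $u_i:P_i\to Q_i$ as in Lemma \ref{lem:peel}. The restrictions of the maps $u_ip_{ij}$ to $Q_j$ form a lax family, since
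$$u_ip_{ik}=u_ip_{ij}p_{jk}\leq u_ip_{ij}u_jp_{jk}.$$
Lemma \ref{lem:strict} gives an inverse system $(Q_i,q_{ij})$, with $q_{ii}:=\id$, such that
$$q_{ij}(y)\geq u_ip_{ij}(y)\geq p_{ij}(y)\qquad(i<j,\ y\in Q_j).$$
Let $L'$ be its limit. By the induction hypothesis applied to the posets $Q_i^{op}$, the dual of $L'$ is $(n-1)$-dismantlable. Hence $L'$ is $n$-dismantlable.

Let $x\in L$. For $i<j$ we have
$$u_i(x_i)=u_ip_{ij}(x_j)\leq u_ip_{ij}(u_j(x_j))\leq q_{ij}(u_j(x_j)).$$
So $(u_i(x_i))_i$ is rising for $q$. Let $\varphi(x)$ be the least element of $L'$ above it.

Let $y\in L'$. Then $y_i=q_{ij}(y_j)\geq p_{ij}(y_j)$, so $y$ is falling for $p$. Let $\psi(y)$ be the greatest element of $L$ below it.

Both maps are order-preserving. Since $x$ is an element of $L$ below $\varphi(x)$, we have $x\leq\psi\varphi(x)$. By Lemma \ref{lem:transfer}, $L$ is $n$-dismantlable.\hfill$\Box$

\section{Illustrations}

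\subsection{Solid subsets of $L^\infty$}
Let $Z$ be the real space $L^\infty(\mu)$, with $\mu$ $\sigma$-finite, or the real space $\ell^\infty(\Gamma)$, with $\Gamma$ any set. Bounded nonempty subsets of $Z$ have a supremum and an infimum, and balls are order intervals. An element $z$ is \emph{between} $x$ and $y$ if $x\wedge y\leq z\leq x\vee y$.

Following \cite{HOS}, a set $Y\subseteq Z$ is \emph{coordinatewise star-shaped} if it has a point $c$ such that every element between $c$ and a member of $Y$ belongs to $Y$. This holds with $c=0$ if $Y$ is nonempty and \emph{solid}, that is, if $y\in Y$ and $|x|\leq|y|$ imply $x\in Y$.

\begin{theorem}\label{thm:solid}
Let $Y$ be a weak$^*$ compact coordinatewise star-shaped subset of $Z$, with the norm distance. Every commuting family $\F$ of non-expansive self-maps of $Y$ has a common fixed point, and there is a non-expansive retraction of $Y$ onto $\Fix(\F)$.
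\end{theorem}

After a translation we may suppose that $c=0$. Both assertions will follow from one lemma.

\begin{lemma}\label{lem:solid}
Let $X$ be a nonempty metric space, $X_0\subseteq X$ and $g:X_0\to Y$. Let $N$ be the set of non-expansive maps from $X$ to $Y$ which extend $g$, with the sup-distance. If $N$ is nonempty, it has a compact and dismantlable structure.
\end{lemma}
\begin{proof}
The norm is weak$^*$ lower semicontinuous. So $N$ is compact for pointwise weak$^*$ convergence and its balls are closed. Hence $N$ has a compact structure.

Let $A$ be an admissible subset of $N$ of diameter $2t>0$. Set
$$a(x):=\bigwedge_{\varphi\in A}\varphi(x),\qquad b(x):=\bigvee_{\varphi\in A}\varphi(x),\qquad\ell:=(a\vee0)\wedge b.$$
Suprema and infima of non-expansive maps into $Z$ are non-expansive. So $a$, $b$ and $\ell$ are non-expansive, and they extend $g$. Since balls are defined by order intervals, every $\psi\in N$ with $a\leq\psi\leq b$ belongs to $A$. For each $\varphi\in A$, the value $\ell(x)$ is between $0$ and $\varphi(x)$, hence in $Y$. Thus $\ell\in A$.

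For $\varphi\in A$, set
$$\pi(\varphi):=\bigl(\varphi\vee(\ell-t)\bigr)\wedge(\ell+t).$$
This map is non-expansive and extends $g$. Its value at $x$ is between $\ell(x)$ and $\varphi(x)$, hence between $0$ and $\varphi(x)$. Therefore $\pi(\varphi)\in A$. Clearly, $\pi(\varphi)$ is within distance $t$ of $\ell$.

Let $\psi\in A$ be within distance $t$ of $\varphi$. As $\psi$ is within distance $2t$ of $\ell$, we have
$$\psi-t\leq\varphi\wedge(\ell+t)\leq\pi(\varphi)\leq\varphi\vee(\ell-t)\leq\psi+t.$$
So $\psi$ is within distance $t$ of $\pi(\varphi)$. Thus Proposition \ref{prop:criteria}(ii) applies to the relation ``distance at most $t$'', which does not contain $A\times A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:solid}]
If $X$ is a singleton and $X_0=\emptyset$, then $N$ is isometric to $Y$. So $F:=\Fix(\F)$ is nonempty by Theorem \ref{thm:main}.

Now take $X:=Y$, $X_0:=F$, and let $g$ be the inclusion. Then $N$ contains the identity. The maps $\varphi\mapsto f\circ\varphi$, for $f\in\F$, are commuting non-expansive self-maps of $N$. By Theorem \ref{thm:main} they have a common fixed point, and this is a non-expansive retraction onto $F$.
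\end{proof}

A weakly compact coordinatewise star-shaped subset of $c_0$ is weak$^*$ compact and coordinatewise star-shaped in $\ell^\infty$. So Theorem \ref{thm:solid} contains the fixed point theorem of \cite{HOS}.

Here is an example outside the scope of normal structure. Let
$$Y:=\{x\in L^\infty(\mathbb R):\|x\|_\infty\leq1,\ \|x\|_1\leq1\},$$
and let $e_k$ be the indicator function of $[k,k+1]$, for $k\in\mathbb Z$. The intersection of the balls of $Y$ with centers $e_k$ and radius $1$ is $A:=\{x\in Y:x\geq0\}$. It has diameter $1$ and contains every $e_k$. No ball of $Y$ of radius $t<1$ contains $A$, since its center would be at least $1-t$ almost everywhere. Normal structure would supply such a ball, and so would its relative variants studied in \cite{soardi,EJS}.

\subsection{Hole-preserving maps}\label{sub:holes}
A map between metric spaces is hole-preserving exactly when it is an isometry onto a one-local retract \cite[Subsection 5.4]{KP}. Accordingly, a metric space is an \emph{absolute retract for hole-preserving maps} if it is a non-expansive retract of every metric space of which it is a one-local retract. Hyperconvex spaces are of this kind and have a compact structure, so the next result extends Baillon's common fixed point theorem.

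\begin{corollary}\label{cor:holes}
Let $E$ be a nonempty bounded metric space with a compact structure, which is an absolute retract for hole-preserving maps. For every commuting family $\F$ of non-expansive self-maps, $\Fix(\F)$ is a nonempty non-expansive retract of $E$.
\end{corollary}
\begin{proof}
We use a variant of the replete space of \cite{JMP}. Let $\delta:=\diam E$ and
$$Y(E):=\{h\in\ell^\infty(E):d(x,\cdot)\leq h\leq\delta\text{ for some }x\in E\}.$$
This set is coordinatewise star-shaped about the constant $\delta$. If $h$ is in its pointwise closure, any finitely many of the balls $B(y,h(y)+\varepsilon)$, with $y\in E$ and $\varepsilon>0$, have a common point. By compactness they all contain some $x$, so $h\in Y(E)$. Thus $Y(E)$ is weak$^*$ compact.

The map $x\mapsto d(x,\cdot)$ embeds $E$ isometrically into $Y(E)$. If $h\geq d(x,\cdot)$, then $\|h-d(y,\cdot)\|\geq h(y)\geq d(x,y)$ for all $y\in E$. So $E$ is a one-local retract of $Y(E)$, and by hypothesis there is a non-expansive retraction $\rho:Y(E)\to E$. Apply Theorem \ref{thm:solid} to the maps $f\circ\rho$, for $f\in\F$. They commute, and their common fixed point set is $\Fix(\F)$.
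\end{proof}

The construction of $Y(E)$ needs only boundedness and a compact structure. Take for $E$ Alspach's weakly compact convex set \cite{alspach}, which fails the fixed point property. Then $Y(E)$ has a compact and dismantlable structure, while its one-local retract $E$ has a non-expansive self-map without fixed point.

\subsection{The case of ordered sets}
Products and retracts of chain-complete $n$-dismantlable posets are chain-complete and $n$-dismantlable. So Theorem \ref{thm:poset} applies to every retract of a power of a finite dismantlable poset. It also gives back the result of \cite{KP} on products of fences of bounded length.

We turn to the questions of Khamsi and Pouzet. In a poset the balls are the principal final and initial segments. Normal structure means that each nonempty admissible set has a least or a greatest element.

\begin{theorem}\label{thm:normalposet}
Let $P$ be a nonempty poset.
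\begin{enumerate}[(i)]
\item $P$ has a normal structure if and only if every nonempty subset has a supremum or an infimum.
\item $P$ has a compact and normal structure if and only if, in addition, it is chain-complete.
\item If $P$ has a normal structure and is a one-local retract of a poset $Q$, then it is a retract of $Q$.
\end{enumerate}
In particular, in a poset with a compact and normal structure, every one-local retract is a retract, and so is the set of common fixed points of every commuting family.
\end{theorem}
\begin{proof}
(i). For nonempty $X\subseteq P$, the set $\Cov(X)$ consists of the elements above all lower bounds of $X$ and below all upper bounds of $X$. Hence $m$ is the least element of $\Cov(X)$ if and only if $m$ is the infimum of $X$, and dually.

(ii). Suppose that the structure is compact, and let $C$ be a nonempty chain. Any finitely many of the conditions $x\geq c$, for $c\in C$, and $x\leq u$, for $u$ an upper bound of $C$, have a solution. A solution of all of them is the supremum of $C$. Infima are obtained dually.

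Conversely, suppose that $P$ is chain-complete with a normal structure, and let $\mathcal C$ be a nonempty chain of nonempty admissible sets. Passing to a subchain with the same intersection, and to the dual if necessary, we may suppose that each member has a least element. These elements form a chain. Its supremum lies in every member of $\mathcal C$, because admissible sets are closed under existing suprema of nonempty subsets. So $\bigcap\mathcal C\neq\emptyset$. This implies compactness: if a family of balls of least cardinality violated it, we could enumerate this family by its cardinal, and the intersections of the proper initial segments would form such a chain with empty intersection.

(iii). For $q\leq q'$ in $Q$, let $W(q,q')$ be the set of $p\in P$ which lie above every element of $P$ below $q$, and below every element of $P$ above $q'$. It is admissible in $P$, and it grows when $q$ decreases or $q'$ increases. It is nonempty, since $W(q,q)\neq\emptyset$ by the one-local retract property. So it has a least or a greatest element. We note:
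\begin{enumerate}
\item[$(*)$] for $q\leq t\leq q'$, a least element of $W(q,q')$ is the least element of $W(q,t)$, and a greatest element of $W(q,q')$ is the greatest element of $W(t,q')$.
\end{enumerate}
Indeed, a least element of $W(q,q')$ lies below an element of $W(q,t)$, hence belongs to $W(q,t)$. The other half is dual.

Let $Q^+$ be the set of $t\in Q$ such that $W(q,t)$ has no least element for some $q\leq t$. By $(*)$ we may define $\rho(t):=\max W(t,t)$ for $t\in Q^+$. We set $\rho(t):=\min W(t,t)$ otherwise. The map $\rho$ fixes $P$ pointwise. Let $t\leq t'$.

Suppose first that $W(q,t')$ has no least element for some $q\leq t$. Then $t'\in Q^+$, and $\rho(t')$ is the greatest element of $W(q,t')$ by $(*)$. This set contains $\rho(t)$.

Otherwise, $(*)$ shows that $t\notin Q^+$ and that $\rho(t)$ is the least element of $W(t,t')$. This set contains $\rho(t')$.

In both cases $\rho(t)\leq\rho(t')$, so $\rho$ is a retraction. The last assertion follows, since one-local retracts inherit normal structure and common fixed point sets are one-local retracts.
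\end{proof}

\subsection{The case of compact metric spaces}
For metric spaces the answer is different.

\begin{theorem}\label{thm:disc}
There is a metric space with a normal structure, homeomorphic to a closed disc, which has an isometric involution $f$ such that the one-local retract $\Fix(f)$ is not a non-expansive retract.
\end{theorem}
\begin{proof}
Let $\eta:=1/20$ and $E:=[-1,1]\times[-\eta,\eta]$. For $p=(x,s)$ and $q=(y,t)$ in $E$, set
$$D(p,q):=(s-t)^2+(1-5st)(x-y)^2,\qquad d:=D^{1/4}.$$
With $|\cdot|$ the Euclidean norm, we have
$$\sqrt{D(p,q)}\geq0.99\,|p-q|,\qquad|\nabla_qD(p,q)|\leq\bigl(\tfrac{81}{40}+\tfrac12\bigr)|p-q|.$$
So $\sqrt{D(p,\cdot)}$ is $1.4$-Lipschitz, and $d(p,q)^2\leq d(p,m)^2+2d(m,q)^2$ for all $p,m,q$. If $d(m,q)\leq d(p,m)$, this gives $d(p,q)\leq d(p,m)+d(m,q)$. The other case follows by symmetry. Thus $d$ is a distance, and it defines the usual topology.

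The Hessian of $D(p,\cdot)$ has diagonal entries $2(1-5st)$ and $2$, and off-diagonal entries of absolute value at most $1$. So $D(p,\cdot)$ is strictly convex, and admissible sets are compact and convex. Let $m$ be the midpoint of two distinct points of an admissible set $A$. Then $d(p,m)<\diam A$ for all $p\in A$, and by compactness $\max_{p\in A}d(p,m)<\diam A$. Hence the structure is normal.

The map $f(x,s):=(x,-s)$ is an isometry with $\Fix(f)=[-1,1]\times\{0\}$. Suppose that $\rho$ is a non-expansive retraction onto this set. Write $\rho(\pm\frac12,\eta)=(x_\pm,0)$. Comparing distances to $(1,0)$ gives $(1-x_+)^2\leq\frac14+\eta^2$, hence $x_+\geq\frac12-\eta^2$. Likewise $x_-\leq-\frac12+\eta^2$. Therefore
$$(x_+-x_-)^2\geq(1-2\eta^2)^2>1-5\eta^2=D\bigl((\tfrac12,\eta),(-\tfrac12,\eta)\bigr),$$
a contradiction.
\end{proof}

What survives is topological.

\begin{theorem}\label{thm:AR}
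A nonempty compact metric space $E$ with a normal structure is an absolute retract. Consequently, every continuous self-map of $E$ has a fixed point, and every one-local retract of $E$ is a continuous retract.
\end{theorem}
\begin{proof}
For a nonempty admissible set $A$, let $\rad A:=\min_{z\in A}\max_{y\in A}d(z,y)$. By Lemma \ref{lem:cov}, $\diam\Cov(X)=\diam X$ for every $X$.

\begin{claim}\label{claim:fill}
Let $\Delta$ be a simplex of dimension $n\geq1$. Every continuous map $g:\partial\Delta\to E$ extends continuously to $\Delta$ with values in $A:=\Cov(g(\partial\Delta))$.
\end{claim}
\noindent{\bf Proof of Claim \ref{claim:fill}.}
Induction on $n$. We first describe one step of a subdivision process. If $A$ is a singleton, we do nothing. Otherwise, choose $z\in A$ with $A\subseteq B(z,\rad A)$. Triangulate $\partial\Delta$ so finely that $\diam g(\sigma)\leq\rad A$ for each simplex $\sigma$. Choose an interior point $o$ of $\Delta$ and set $g(o):=z$.

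Using the induction hypothesis, extend $g$ over the cones $o*\sigma$ with $\dim\sigma\leq n-2$, by increasing dimension, with values in $\Cov(g(\sigma)\cup\{z\})$. Now $\Delta$ is cut into finitely many $n$-simplices $c$, and $g$ is defined on their boundaries. Each set $A_c:=\Cov(g(\partial c))$ lies in $A$ and has diameter at most $\rad A$.

Repeat this step in each $c$, and so on. A nested sequence of simplices of successive stages gives admissible sets $A_0\supseteq A_1\supseteq\cdots$ with $\diam A_{k+1}\leq\rad A_k$. They converge in the Hausdorff distance to their intersection $A_\infty$. Hence $\diam A_\infty\leq\rad A_\infty$, and $A_\infty$ is a singleton by normal structure. By K\"onig's lemma, the largest diameter $\varepsilon_k$ of the sets $A_c$ of stage $k$ tends to $0$.

For $x\in\Delta$, let $G(x)$ be the point of $A_\infty$ for a nested sequence of simplices containing $x$. If $x$ lies on one of the boundaries, this point is $g(x)$; otherwise the sequence is unique. So $G$ is well defined, it extends $g$, and $G(c)\subseteq A_c$ for every $c$. The simplices of stage $k$ containing $x$ cover a neighborhood of $x$, on which $G$ stays within $\varepsilon_k$ of $G(x)$. Thus $G$ is continuous.\hfill$\Box$

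\smallskip
Let $E$ be a closed subset of a metric space $M$. Dugundji's construction \cite{dugundji} gives a locally finite open cover $\mathcal U$ of $M\setminus E$ and points $x_U\in E$, for $U\in\mathcal U$, with the following property: as $m\in M\setminus E$ tends to $x\in E$, the points $x_U$ with $m\in U$ tend uniformly to $x$.

By Claim \ref{claim:fill}, we can map the nerve of $\mathcal U$ continuously into $E$, skeleton by skeleton, so that each simplex $\{U_0,\dots,U_k\}$ is sent into $\Cov\{x_{U_0},\dots,x_{U_k}\}$. Compose with the canonical map from $M\setminus E$ to the nerve, and extend by the identity on $E$. The resulting map is continuous at the points of $E$, since a ball containing a set contains its $\Cov$. So $E$ is a retract of $M$.

Compact absolute retracts have the fixed point property for continuous maps. Finally, a one-local retract is closed and has a normal structure, so it is an absolute retract too.
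\end{proof}

\subsection{Bibliographical comments}
For finite posets, the dismantlability of fixed point sets is due to Duffus, Poguntke and Rival \cite{DPR}. Theorem \ref{thm:limit} plays here the part of the intersection theorems of \cite{baillon,khamsi,KP}. The poset of rectangles is a form of the box complex of topological graph theory. Condition (iii) of Proposition \ref{prop:criteria} is a form of the dismantlability of graphs studied by Quilliot \cite{quilliot} and by Nowakowski and Winkler \cite{NW}.

Bruck's theorem \cite{bruck} gives common fixed points and retractions on convex sets, under a hereditary fixed point assumption. The fixed point property of reflexive spaces was obtained in \cite{openai}. The sets of Theorem \ref{thm:solid} need not be convex or weakly compact, and they may contain convex subsets without the fixed point property. The idea of producing a retraction as a fixed point in a space of maps is in the spirit of Bruck's work.

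The posets which are absolute retracts for hole-preserving maps are those with the strong selection property of Nevermann and Wille \cite{NeW}; see the survey \cite{survey}. Theorem \ref{thm:normalposet}(iii) says that normal structure implies this property. A linear forerunner of Theorem \ref{thm:disc}, for one-local retracts but not for fixed point sets, is the example of Lindenstrauss \cite{lindenstrauss}. Conditions close to normal structure were used by Zaremsky \cite{zaremsky} to prove the contractibility of Vietoris--Rips complexes, and this suggested Theorem \ref{thm:AR}.

\end{document}
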